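\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[english]{babel}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{Defi}[prop]{Definition}
\newtheorem{Rem}[prop]{Remark}
\newtheorem{Exam}[prop]{Example}
\newenvironment{defi}{\begin{Defi} \rm}{\end{Defi}}
\newenvironment{rem}{\begin{Rem} \rm}{\end{Rem}}
\newenvironment{ex}{\begin{Exam} \rm}{\end{Exam}}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\diamond$\medskip\par}

\newcommand{\F}{{\mathbb F}_2}
\newcommand{\E}{{\mathbb E}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\be}{{\bf e}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}

\title{The vertex-minor Ramsey number\\ is $O(1.463^k)$}
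\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent The vertex-minor Ramsey number $R(k)$ is the least $n$ such that every graph on $n$ vertices has the edgeless graph on $k$ vertices as a vertex-minor.
Ascoli, Frederickson, Frederickson, McFarland and Post proved $R(k)\leq 2^k-1$ and conjectured that $R(k)$ is bounded by a polynomial.\\
We improve their bound by an exponential factor: $R(k)=O(\beta^k)$ with $\beta=1.462\ldots$, and $R(k)\leq 4(3/2)^k-5$ for all $k\geq 1$.
The proof chooses a diagonal that gives a principal submatrix of the adjacency matrix a large kernel, by means of light words in self-dual additive codes.\\
The conjecture itself is not proved.
\end{abstract}

\section{Introduction}

\noindent Local complementation at a vertex of a graph replaces the subgraph induced on its neighbours by the complement.
A vertex-minor is obtained by local complementations and vertex deletions.
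These operations were studied by Bouchet \cite{bouchet:1987,bouchet:1988} by means of isotropic systems.
They are the basis of the theory of rank-width \cite{oum:2005}, and local complementation describes local Clifford operations on graph states \cite{vandennest:2004}.\\
Danielsen and Parker \cite{danielsen:2005} asked how large an independent set can always be reached by local complementations.
They obtained a lower bound from the classical Ramsey numbers.
The inverse function is the vertex-minor Ramsey number $R(k)$ of Ascoli, Frederickson, Frederickson, McFarland and Post \cite{ascoli:2026}, who proved
$$
\Omega(k^2)\leq R(k)\leq 2^k-1
$$
and conjectured that $R(k)$ is bounded by a polynomial in $k$.
We know of no earlier upper bound with a base smaller than $2$.\\
We show that $R(k)=O(\beta^k)$ with $\beta<1.463$.
So every graph on $n$ vertices has an edgeless vertex-minor on at least $1.82\log_2 n-O(1)$ vertices.
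We also show that $R(k)\leq 4(3/2)^k-5$, which is smaller than $2^k-1$ for all $k\geq 5$.
Both bounds are exponential, so they fall short of the conjecture.\\
The ingredients are known.
Independent sets are related to nullities by Brijder and Traldi \cite{brijder:2016}.
The residual code that we use is a minor of an isotropic system \cite{bouchet:1987}, and its repeated use is modelled on the proof of the Griesmer bound \cite{griesmer:1960}.
Light words are supplied by the linear programming bound \cite{aaltonen:1979,mceliece:1977} and by the shadow bound \cite{rains:1999}.
Such words correspond to vertices of small degree in locally equivalent graphs, see \cite{cattaneo:2015,hoyer:2006}.
Our contribution is to combine these results into a bound on $R(k)$.
Proofs are included for all of them except the shadow bound.

\section{Preliminaries}

\noindent All graphs are finite and simple, and their adjacency matrices are taken over $\F$.
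The nullity of a matrix is the dimension of its kernel.

\begin{defi}
Let $v$ be a vertex of a graph $G$.
The graph $G*v$ is obtained from $G$ by interchanging edges and non-edges between distinct neighbours of $v$.
A {\em vertex-minor} of $G$ is a graph obtained from $G$ by a sequence of such operations and vertex deletions.\\
For $k\geq 1$, the number $R(k)$ is the least $n$ such that every graph on $n$ vertices has an edgeless vertex-minor on $k$ vertices.
\end{defi}

\begin{defi}
Let $Q=\F^2$. For $\bc,\bc'\in Q^n$ with entries $c_i=(x_i,z_i)$ and $c'_i=(x'_i,z'_i)$, the {\em symplectic inner product} is
$$
\langle \bc,\bc'\rangle=\sum_{i=1}^n (x_iz'_i+z_ix'_i).
$$
A {\em code} of length $n$ is an $\F$-subspace $C$ of $Q^n$.
Its dual with respect to this product is denoted by $C^\perp$, and $C$ is {\em self-dual} if $C=C^\perp$.\\
The {\em support} of $\bc$ is the set of all $i$ with $c_i\neq 0$, and the {\em weight} $\wt(\bc)$ is the size of the support.
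The least weight of a nonzero word of $C$ is denoted by $d(C)$.
\end{defi}

\begin{rem}
The product is nondegenerate. So $C$ is self-dual if and only if $C\subseteq C^\perp$ and $\dim C=n$.
We allow the zero code of length $0$, which is self-dual.
\end{rem}

\begin{defi}
Let $G$ be a graph on $\{1,\ldots,n\}$ with adjacency matrix $A$.
The {\em code of} $G$, denoted by $C(G)$, consists of the words with $i$-th entry $(x_i,(A\bx)_i)$, where $\bx$ runs through $\F^n$.
\end{defi}

\begin{rem}
The code $C(G)$ has dimension $n$, and $\bx^TA\by+\by^TA\bx=0$ since $A$ is symmetric. So $C(G)$ is self-dual.
\end{rem}

\begin{defi}
Let $C$ be a self-dual code of length $n$ and let $\bt\in (Q\setminus\{0\})^n$.
The {\em hull} of $C$ {\em relative to} $\bt$ is the subspace
$$
H_{\bt}(C)=\{\ \bc\in C\ |\ c_i\in\{0,t_i\}\mbox{ for all } i\ \}.
$$
The maximum of $\dim H_{\bt}(C)$ over all $\bt$ is denoted by $h(C)$.
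\end{defi}

\section{The dimension of a relative hull}

\noindent We first show that a large hull gives a large edgeless vertex-minor.
Compare \cite{brijder:2016}.

\begin{prop}\label{prop-null}
Let $M$ be a symmetric matrix over $\F$ that agrees with the adjacency matrix of $G$ outside the diagonal.
If $M$ has nullity $k$, then $G$ has an edgeless vertex-minor on $k$ vertices.
\end{prop}

\begin{proof}
We use induction on the number of vertices.
If $M=0$, then $G$ is edgeless and has $k$ vertices. So assume $M\neq 0$.\\
Suppose that $M_{vv}=1$ for some $v$. After reordering the vertices we have
$$
M=\left(\begin{array}{c|c} 1&\ba^T\\ \hline \ba&M_0\end{array}\right).
$$
The Schur complement $M_0+\ba\ba^T$ is symmetric and has nullity $k$.
Outside the diagonal it is the adjacency matrix of $(G*v)-v$, so the induction hypothesis applies.\\
Now suppose that the diagonal of $M$ is zero. Then $G$ has an edge $uv$, and after reordering
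$$
M=\left(\begin{array}{cc|c} 0&1&\ba^T\\ 1&0&\bb^T\\ \hline \ba&\bb&M_0\end{array}\right),
$$
where the first two rows belong to $u$ and $v$.
The Schur complement $M_1=M_0+\ba\bb^T+\bb\ba^T$ is symmetric and has nullity $k$.
We follow the effect of local complementation at $u$, $v$ and $u$, ignoring diagonals.
The vertices $u$ and $v$ stay adjacent.
The first step adds $\ba\ba^T$ to $M_0$ and replaces $\bb$ by $\ba+\bb$.
The second step adds $(\ba+\bb)(\ba+\bb)^T$ and replaces $\ba$ by $\bb$.
The third step adds $\bb\bb^T$.
The sum of the three added matrices is $\ba\bb^T+\bb\ba^T$.
So outside the diagonal $M_1$ is the adjacency matrix of $(G*u*v*u)-u-v$, and the induction hypothesis applies again.
\end{proof}

\begin{ex}
For the complete graph on $n$ vertices one may take for $M$ the all ones matrix, which has nullity $n-1$.
Indeed one local complementation turns the complete graph into a star.
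\end{ex}

\begin{cor}\label{cor-hull}
Every graph $G$ has an edgeless vertex-minor on $h(C(G))$ vertices.
\end{cor}

\begin{proof}
Choose $\bt$ such that $H_{\bt}(C(G))$ has maximal dimension.
Let $S$ be the set of all $i$ with $t_i\neq(0,1)$, and write $t_i=(1,d_i)$ for $i\in S$.
The word of $C(G)$ given by $\bx$ lies in the hull if and only if
$$
x_i=0 \mbox{ for all } i\notin S \quad\mbox{and}\quad (A\bx)_i=d_ix_i \mbox{ for all } i\in S.
$$
So the hull is isomorphic to the kernel of $A_S+D$, where $A_S$ is the principal submatrix of $A$ on $S$ and $D$ is the diagonal matrix with entries $d_i$.
Apply Proposition \ref{prop-null} to the subgraph induced on $S$.
\end{proof}

\begin{defi}
Let $C$ be a self-dual code and let $\bc\in C$ have support $W$.
The {\em residual code} $\Res(C,\bc)$ is obtained by taking all $\bb\in C$ with $b_i\in\{0,c_i\}$ for every $i\in W$, and deleting the positions in $W$.
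\end{defi}

\begin{prop}\label{prop-res}
Let $\bc$ be a nonzero word of weight $w$ in a self-dual code $C$ of length $n$.
Then $\Res(C,\bc)$ is a self-dual code of length $n-w$, and
$$
h(C)\geq h(\Res(C,\bc))+1.
$$
\end{prop}

\begin{proof}
Let $W$ be the support of $\bc$ and put $C'=\Res(C,\bc)$.
Let $Y$ be the space of all $\by\in Q^n$ with $y_i\in\{0,c_i\}$ for every $i$. It has dimension $w$.
Its dual $Y^\perp$ consists of all $\by$ with $y_i\in\{0,c_i\}$ for every $i\in W$.
So deleting the positions in $W$ gives a surjective linear map
$$
\pi: C\cap Y^\perp\longrightarrow C'
$$
with kernel $C\cap Y$. Since $C\cap Y^\perp=(C+Y)^\perp$, we have
$$
\dim (C\cap Y^\perp)=2n-\dim(C+Y)=n-w+\dim(C\cap Y).
$$
Hence $\dim C'=n-w$.
The positions in $W$ contribute nothing to the inner product of two words of $Y^\perp$.
So $C'$ is contained in its dual, and therefore it is self-dual.\\
Choose $\bt'$ such that $\dim H_{\bt'}(C')=h(C')$.
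Define $\bt$ by $t_i=c_i$ for $i\in W$ and $t_i=t'_i$ for $i\notin W$. Then
$$
H_{\bt}(C)=\pi^{-1}(H_{\bt'}(C')).
$$
This space has dimension $h(C')+\dim (C\cap Y)$, and $C\cap Y$ contains the nonzero word $\bc$.
\end{proof}

\section{Existence of edgeless vertex-minors}

\noindent By Proposition \ref{prop-res} each dimension of the hull costs the support of one word.
It remains to bound the weight of that word.\\
The function
$$
\varphi(x)=x\log_2 3-x\log_2 x-(1-x)\log_2(1-x)
$$
is concave and increases from $0$ to $2$ on $[0,3/4]$.
Let $\gamma$ be the point of this interval with $\varphi(\gamma)=1$, and put
$$
\delta=\frac{3-2\gamma-2\sqrt{3\gamma(1-\gamma)}}{4},\qquad \beta=\frac{1}{1-\delta}.
$$
Then $0.1892<\gamma<0.1894$, $\delta<0.3163$ and $\beta=1.462\ldots<1.463$.\\
The next result is the linear programming bound \cite{aaltonen:1979,mceliece:1977} for quaternary codes of rate $1/2$, with an error term.
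See \cite{ashikhmin:1999} for the version for quantum codes.
The proof follows the method of Navon and Samorodnitsky \cite{navon:2009}.

\begin{prop}\label{prop-lp}
There is a constant $a>0$ such that every self-dual code $C$ of length $n\geq 1$ satisfies
$$
d(C)\leq \delta n+a\sqrt{n}.
$$
\end{prop}

\begin{proof}
Put $d=d(C)$. Since $d\leq n$, we may assume that $n$ is large.\\
Write $\E f$ for the average of a real function $f$ on $Q^n$, and define
$$
(Nf)(\by)=\sum_{\wt(\be)=1} f(\by+\be).
$$
So $N$ is the adjacency operator of the Hamming graph on $Q^n$.
The characters $\chi_{\bc}(\by)=(-1)^{\langle \bc,\by\rangle}$ form an orthonormal basis with respect to $\E(fg)$, and
$$
N\chi_{\bc}=(3n-4\wt(\bc))\chi_{\bc}.
$$
Let $r=\lfloor \gamma n-\sqrt n\rfloor$ and let $B$ be the set of words of weight at most $r$.
By concavity and $\varphi'(\gamma)>1$ we have $\varphi(r/n)\leq 1-1/\sqrt n$.
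So the usual entropy bound for the size of a Hamming ball gives
\begin{equation}\label{eq-ball}
|B|\leq 2^{n\varphi(r/n)}\leq 2^{n-\sqrt n}.
\end{equation}
Let $\lambda$ be the largest eigenvalue of the subgraph induced on $B$.
Let $u_j$ be the indicator vector of the words of weight $j$, scaled such that the sum of the squares of its entries is $1$.
A word of weight $j$ has $2j$ neighbours of weight $j$ and $j$ neighbours of weight $j-1$.
A word of weight $j-1$ has $3(n-j+1)$ neighbours of weight $j$. Hence
$$
u_j^TNu_j=2j \quad\mbox{and}\quad u_{j-1}^TNu_j=\sqrt{3j(n-j+1)}.
$$
Let $m=\lfloor\sqrt n\rfloor$ and $u=u_{r-m+1}+\cdots+u_r$.
Every index $j$ in this sum is $\gamma n+O(\sqrt n)$. So
\begin{equation}\label{eq-lambda}
\lambda\geq \frac{u^TNu}{m}=\left(2\gamma+2\sqrt{3\gamma(1-\gamma)}\right)n+O(\sqrt n)=(3-4\delta)n+O(\sqrt n).
\end{equation}
By the Perron--Frobenius theorem there is a nonnegative eigenvector $f$ for $\lambda$.
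Extend it by zero outside $B$. Then $Nf\geq\lambda f$ at every point of $Q^n$. Define
$$
F(\by)=\sum_{\bc\in C} f(\by+\bc).
$$
Then $F$ is nonzero and nonnegative, and $NF\geq \lambda F$.
Moreover $F$ is invariant under translation by $C$, so it is a linear combination of the $\chi_{\bc}$ with $\bc\in C^\perp=C$.
The coefficient of $\chi_{\bf 0}$ is $\E F$, and the other characters that occur have eigenvalue at most $3n-4d$. Therefore
$$
\lambda\, \E(F^2)\leq \E(F\cdot NF)\leq (3n-4d)\,\E(F^2)+4d\,(\E F)^2.
$$
The function $F$ vanishes outside $B+C$, which has at most $2^n|B|$ elements.
By the Cauchy--Schwarz inequality and (\ref{eq-ball}),
$$
(\E F)^2\leq \frac{2^n|B|}{4^n}\,\E(F^2)\leq 2^{-\sqrt n}\,\E(F^2).
$$
Hence $4d\leq 3n-\lambda+4n2^{-\sqrt n}$, and (\ref{eq-lambda}) gives $d\leq\delta n+O(\sqrt n)$.
\end{proof}

\begin{prop}\label{prop-shadow}
Let $C$ be a self-dual code of length $n\geq 1$.
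Then $d(C)\leq 2\lfloor n/6\rfloor+3$ if $n\equiv 5 \pmod 6$, and $d(C)\leq 2\lfloor n/6\rfloor+2$ otherwise.
In particular $d(C)\leq n/3+2$.
\end{prop}

\begin{proof}
This is the shadow bound of Rains \cite{rains:1999} for quantum codes with parameters $[[n,0,d]]$.
The stabilizer codes with these parameters are the self-dual codes considered here, see \cite{calderbank:1998}.
\end{proof}

\begin{thm}\label{thm-main}
There is a constant $K$ such that every self-dual code $C$ of length $n$ satisfies $n\leq K^2\beta^{h(C)}$.
Consequently
$$
R(k)\leq K^2\beta^{k-1}+1=O(1.463^k).
$$
\end{thm}

\begin{proof}
Let $a$ be as in Proposition \ref{prop-lp}. Put $\theta=1-\delta=1/\beta$, $b=a/\sqrt\theta$ and $K=b/(1-\sqrt\theta)$.
We prove by induction on $n$ that
\begin{equation}\label{eq-ind}
\sqrt n+K\leq K\beta^{h(C)/2}.
\end{equation}
This is an equality for $n=0$.\\
Let $n\geq 1$, let $\bc$ be a nonzero word of least weight in $C$, and let $n'$ be the length of $C'=\Res(C,\bc)$.
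With $s=\sqrt{\theta n}$, Proposition \ref{prop-lp} gives
$$
n'\geq \theta n-a\sqrt n=s(s-b).
$$
It follows that $\sqrt{n'}\geq s-b$. Indeed this is clear if $s\leq b$, and otherwise $s(s-b)\geq (s-b)^2$.
Since $K-b=K\sqrt\theta$, we get
$$
\sqrt{n'}+K\geq \sqrt\theta\,(\sqrt n+K).
$$
By Proposition \ref{prop-res} the code $C'$ is self-dual, shorter than $C$, and $h(C')+1\leq h(C)$.
So the induction hypothesis gives
$$
\sqrt n+K\leq \sqrt\beta\,(\sqrt{n'}+K)\leq K\beta^{(h(C')+1)/2}\leq K\beta^{h(C)/2}.
$$
This proves (\ref{eq-ind}), and hence $n\leq K^2\beta^{h(C)}$.\\
Now let $G$ be a graph with more than $K^2\beta^{k-1}$ vertices. Then $h(C(G))\geq k$.
By Corollary \ref{cor-hull} the graph $G$ has an edgeless vertex-minor on at least $k$ vertices, and surplus vertices can be deleted.
\end{proof}

\begin{thm}\label{thm-explicit}
For all $k\geq 1$ we have
$$
R(k)\leq 4\left(\frac32\right)^k-5.
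$$
\end{thm}

\begin{proof}
We use the notation of the previous proof.
Proposition \ref{prop-shadow} gives $n'\geq 2n/3-2$, that is $n+6\leq \frac32(n'+6)$.
By Proposition \ref{prop-res} and induction on $n$, every self-dual code $C$ of length $n$ satisfies
$$
n+6\leq 6\left(\frac32\right)^{h(C)}.
$$
If a graph $G$ on $n$ vertices has no edgeless vertex-minor on $k$ vertices, then $h(C(G))\leq k-1$ by Corollary \ref{cor-hull}.
Hence $n\leq 4(3/2)^k-6$.
\end{proof}

\begin{rem}
Theorem \ref{thm-explicit} gives $R(5)\leq 25$, $R(6)\leq 40$ and $R(10)\leq 225$.
The bound $2^k-1$ gives $31$, $63$ and $1023$.
\end{rem}

\begin{rem}
A smaller constant $\delta$ in Proposition \ref{prop-lp} would give the base $1/(1-\delta)$ in Theorem \ref{thm-main}, with the same proof.
But by the quantum Gilbert--Varshamov bound \cite{calderbank:1997} there are self-dual codes with $d(C)\geq(\gamma-o(1))n$.
So a general bound on the minimum distance cannot bring this base below $1/(1-\gamma)=1.233\ldots$.
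\end{rem}

\section{Conclusion}
The vertex-minor Ramsey number satisfies $R(k)=O(1.463^k)$, and $R(k)\leq 4(3/2)^k-5$ for every $k\geq 1$.
Whether $R(k)$ is polynomial, or even subexponential, is not decided here.

\end{document}
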